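\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\on}{\theta^{\mathrm{on}}}
\newcommand{\out}{\theta^{\mathrm{out}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Shufflings with any number of summands]
{Shufflings of simple modules in category $\mathcal{O}$\\ with any number of summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Coulembier, Mazorchuk and Zhang that shuffling, or twisting, a simple module in category $\mathcal{O}$ always gives an indecomposable module or zero. For every positive integer $m$, we construct a simple module over some $\mathfrak{sl}_n$ and a shuffling functor which sends it to the direct sum of exactly $m$ copies of a simple module. The main step realizes a socle multiplicity of an arbitrary regular integral parabolic Verma module in type A as such a number of summands. We also give a counterexample in type $B_3$.
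\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mathfrak{g}$ be a complex reductive Lie algebra with a chosen triangular decomposition and Weyl group $W$. The principal block $\cO_0$ of its category $\cO$ has simple objects $L(y)$, for $y\in W$. It carries two families of right exact endofunctors indexed by $W$, the shuffling functors $C_x$ and the twisting functors $T_x$. Their derived functors are equivalences, so the complex $\mathcal{L}C_xL(y)$ is always indecomposable. Coulembier, Mazorchuk and Zhang predicted the same for its zeroth homology, see \cite[Conjecture~54]{CMZ}.

\begin{conjecture}\label{conj}
Whatever the type of $\mathfrak{g}$, every non-zero module of the form $C_xL(y)$, with $x,y\in W$, is indecomposable.
\end{conjecture}

By \cite[Lemma~58]{CMZ}, this is equivalent to the same statement for twisting functors. We show that the conjecture is false, and that there is no bound on the number of summands even in type A.

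\begin{theorem}\label{main}
For every $m\geq 1$, there are $N$ and $x,y,z\in S_N$ such that, in the principal block for $\mathfrak{sl}_N$, we have
\[
C_xL(y)\cong L(z)^{\oplus m}\qquad\text{and}\qquad T_{x^{-1}}L(y^{-1})\cong L(z^{-1})^{\oplus m}.
\]
For $m=2^k$ with $k\geq1$, one can take $N=22k$.
\end{theorem}

The same phenomenon then occurs in each classical series. The source of the multiplicity $m$ is the following general statement.

\begin{theorem}\label{realize}
Let $\mathfrak{p}\subset\mathfrak{gl}_n$ be a parabolic subalgebra whose Levi factor has $r$ blocks. Let $\Delta$ be a parabolic Verma module in $\cO_0^{\mathfrak{p}}$, and let $L^\circ$ be the parabolic Verma module in $\cO_0^{\mathfrak{p}}$ with the lowest highest weight, which is simple. Put $N=n+r(r+1)/2$. Then there are explicit $x,y,z\in S_N$ such that
\[
C_xL(y)\cong L(z)^{\oplus h},\qquad\text{where }h=\dim\Hom(L^\circ,\Delta).
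\]
\end{theorem}

To deduce Theorem~\ref{main}, we exhibit parabolic Verma modules for which $h$ counts perfect matchings in a bipartite graph.

The evidence for Conjecture~\ref{conj} in \cite[Theorem~55]{CMZ} consists of several families in which $C_xL(y)$ has simple top or simple socle. The case of a simple reflection goes back to \cite{AS}, see also \cite{FHS}. The conjecture was modelled on the one of Kildetoft and Mazorchuk for projective functors in type A, see \cite{KiM}, which is studied further in \cite{KMM,CM}. We use no results on the latter conjecture.

Some of our ingredients have precedents. A two-dimensional space of homomorphisms between parabolic Verma modules was found by Irving and Shelton \cite{IS}, and similar spaces for quantum affine $\mathfrak{sl}_2$ are studied by Grigorev and Mukhin \cite{GM}. Lemma~\ref{rules}(b) is a category $\cO$ version of the known complete reducibility of the product $V(a)\otimes V(aq^2)\otimes V(a)$ of two-dimensional evaluation modules. The idea of encoding a small computation in a much larger symmetric group is familiar from the work of Williamson \cite{Wi} and of Lanini and McNamara \cite{LM}.

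The paper is organized as follows. Section~\ref{s2} fixes notation and contains three general lemmas. Section~\ref{s3} gives a short counterexample in type $B_3$. Section~\ref{s4} proves Theorem~\ref{realize}, and Section~\ref{s5} computes the socle multiplicities. In Section~\ref{s6} we prove Theorem~\ref{main}, write out the example in $S_{22}$, and say what remains open.

\section{Category $\mathcal{O}$}\label{s2}

\subsection{Shuffling functors}\label{s2.1}

We follow the conventions of \cite{CMZ}, and quote that paper with the numbering of its arXiv version. The Verma module $\Delta(w)$ has highest weight $w\cdot0$, its top is $L(w)$ and its dual is $\nabla(w)$. The Bruhat order is denoted by $\preceq$. The indecomposable projective functor $\theta_w$ sends $\Delta(e)$ to the projective cover $P(w)$ of $L(w)$.

For a simple reflection $s$, the functor $C_s$ is the cokernel of the adjunction morphism $\mathrm{Id}\to\theta_s$. In particular, $\theta_sM=0$ implies $C_sM=0$. For a reduced expression $x=s_1\cdots s_k$, we have $C_x=C_{s_k}\cdots C_{s_1}$, independently of the expression. Thus
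\begin{equation}\label{braid}
C_{xx'}\cong C_{x'}C_x\qquad\text{if }\ell(xx')=\ell(x)+\ell(x').
\end{equation}
We identify the principal blocks for $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$. In type A we write $\theta_i$ and $C_i$ for the functors attached to $s_i=(i,i+1)$.

\subsection{Parabolic category $\mathcal{O}$ and words}\label{s2.2}

Let $\bn=(n_1,\dots,n_r)$ be non-negative integers with sum $n$. Denote by $\cO^{\bn}\subset\cO_0$ the parabolic subcategory for the Levi subalgebra $\mathfrak{gl}_{n_1}\times\dots\times\mathfrak{gl}_{n_r}$ of $\mathfrak{gl}_n$. It is a highest weight category and is stable under projective and shuffling functors, see \cite[Chapter~9]{Hu}.

A \emph{word of content $\bn$} is a sequence $\kappa=\kappa_1\cdots\kappa_n$ in which the letter $c$ occurs $n_c$ times. Number its letters $1$ from left to right, continue with its letters $2$, and so on. The result is the one-line notation of a permutation $w_\kappa$. The $w_\kappa$ are the shortest elements in the cosets $(S_{n_1}\times\dots\times S_{n_r})w$, so they index the simple objects of $\cO^{\bn}$.

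We put $L(\kappa)=L(w_\kappa)$, and write $\Delta(\kappa)$ and $\nabla(\kappa)$ for the corresponding parabolic Verma module and its dual. If $\kappa$ is itself a permutation, these are the ordinary ones. Permutations act on words on the right, by $(\kappa x)_i=\kappa_{x(i)}$, and words inherit the Bruhat order.

If $\kappa_i=\kappa_{i+1}$, then $\theta_i\Delta(\kappa)=0$. If $\kappa_i<\kappa_{i+1}$, then $\theta_i\Delta(\kappa)\cong\theta_i\Delta(\kappa s_i)$, and the adjunction morphisms give an exact sequence
\[
0\to\Delta(\kappa)\to\theta_i\Delta(\kappa)\to\Delta(\kappa s_i)\to0.
\]
This sequence and its dual give (W1) and (W2) in the following list of standard facts.
\begin{enumerate}[(W1)]
\item $C_i\Delta(\kappa)\cong\Delta(\kappa s_i)$ if $\kappa_i<\kappa_{i+1}$, and $C_i\Delta(\kappa)=0$ if $\kappa_i=\kappa_{i+1}$.
\item $C_i\nabla(\kappa)\cong\nabla(\kappa s_i)$ if $\kappa_i>\kappa_{i+1}$.
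\item $\theta_iL(\kappa)\neq0$ if and only if $\kappa_i>\kappa_{i+1}$.
\item If $[\Delta(\kappa):L(\mu)]\neq0$, then $\mu\succeq\kappa$. In particular, we then have $\mu_1+\dots+\mu_p\geq\kappa_1+\dots+\kappa_p$ for all $p$.
\end{enumerate}

Let $\kappa^\circ$ be the weakly decreasing rearrangement of $\kappa$. It is the maximal word, so $\Delta(\kappa^\circ)=L(\kappa^\circ)=\nabla(\kappa^\circ)$. This is the module $L^\circ$ of Theorem~\ref{realize}. We set
\[
h(\kappa):=\dim\Hom(L(\kappa^\circ),\Delta(\kappa))=\dim\Hom(\nabla(\kappa),L(\kappa^\circ)).
\]
If $v$ is the shortest permutation with $\kappa^\circ v=\kappa$, then (W2) gives
\begin{equation}\label{dualverma}
C_vL(\kappa^\circ)\cong\nabla(\kappa).
\end{equation}

Let $Y$ be a set of words of content $\bn$ which is upward closed in the Bruhat order. For $M\in\cO^{\bn}$, denote by $M_Y$ the largest quotient of $M$ with all composition factors indexed by $Y$.

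\begin{lemma}\label{trace}
If a right exact functor $F$ on $\cO^{\bn}$ annihilates $\Delta(\kappa)$ for all $\kappa\notin Y$, then $FM\cong FM_Y$ for all $M\in\cO^{\bn}$.
\end{lemma}

\begin{proof}
The kernel of $M\to M_Y$ is a quotient of a sum of projective covers, in $\cO^{\bn}$, of modules $L(\kappa)$ with $\kappa\notin Y$. Such a projective cover is filtered by modules $\Delta(\mu)$ with $\mu\preceq\kappa$, hence with $\mu\notin Y$. So $F$ annihilates the kernel.
\end{proof}

\subsection{Change of rank}\label{s2.3}

We need two ways of passing to a larger Lie algebra.

\begin{lemma}\label{context}
Let $\alpha$ and $\beta$ be words, of lengths $a$ and $b$. Let $\bn'$ be the content of the concatenations $\alpha\kappa\beta$, for $\kappa$ of content $\bn$. There is a right exact functor $I=I_{\alpha,\beta}:\cO^{\bn}\to\cO^{\bn'}$ such that
\[
I\Delta(\kappa)\cong\Delta(\alpha\kappa\beta)\qquad\text{and}\qquad IC_i\cong C_{a+i}I\quad(1\leq i<n).
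\]
\end{lemma}

\begin{proof}
Embed $S_n$ in $S_{a+n+b}$ as the permutations of $a+1,\dots,a+n$. We compose three right exact functors.

The first one, $J$, sends $M$ to the module parabolically induced from the $\mathfrak{gl}_a\times\mathfrak{gl}_n\times\mathfrak{gl}_b$-module $\Delta(e)\boxtimes M\boxtimes\Delta(e)$. We twist by characters so that $J\Delta(w)\cong\Delta(w)$ for $w\in S_n$. This functor is exact, full and faithful, see \cite[Theorem~32]{CMZ}. By the tensor identity, it intertwines translation onto and out of the wall of $s_i$ with the same translations for $s_{a+i}$. Being full and faithful, it transports the adjunction between them. Hence $JC_i\cong C_{a+i}J$.

The second one is $T_d$, where $d=w_{\alpha\kappa^+\beta}$ and $\kappa^+$ is the weakly increasing word of content $\bn$. The element $d$ is the shortest in $dS_n$, and $dw_\kappa=w_{\alpha\kappa\beta}$ for all $\kappa$. Thus $T_d\Delta(w)\cong\Delta(dw)$ for $w\in S_n$. Twisting functors commute naturally with projective functors, see \cite[Theorem~3.2]{AS}, and hence with shuffling functors.

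The third one, $Z$, takes the largest quotient in $\cO^{\bn'}$. It commutes with each $C_j$, because $C_j$ and its right adjoint both preserve $\cO^{\bn'}$.

Put $I=ZT_dJ$. Then $I\Delta(w_\kappa)\cong\Delta(\alpha\kappa\beta)$. If $w\in S_n$ is not of the form $w_\mu$, then $dw$ is not a shortest coset representative either, so $I\Delta(w)=0$. As $\Delta(\kappa)$ is the quotient of $\Delta(w_\kappa)$ by a sum of such Verma modules $\Delta(w)$, the claim follows.
\end{proof}

\begin{lemma}\label{levi}
Let $\mathfrak{g}$ be of any type and let $\mathfrak{l}$ be a standard Levi subalgebra with Weyl group $W'$. Let $d$ be the shortest element of $w_0W'$. The category $\cO_0(\mathfrak{l})$ is equivalent to the Serre subcategory of $\cO_0$ generated by the $L(dy)$, for $y\in W'$. The equivalence sends $\Delta(y)$ to $\Delta(dy)$ and commutes with $C_x$, for $x\in W'$.
\end{lemma}

\begin{proof}
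This is \cite[Theorem~37]{CMZ} for the maximal coset, where the Serre subquotient is a subcategory. For shuffling functors, see also the proof of \cite[Lemma~59]{CMZ}.
\end{proof}

\section{A counterexample in type $B_3$}\label{s3}

In this section $\mathfrak{g}$ is of type $B_3$ or $C_3$. Its simple reflections $s,t,q$ are labelled so that $(st)^4=(tq)^3=(sq)^2=e$.

\begin{proposition}\label{b3}
We have $C_{stq}L(ts)\cong L(tq)\oplus L(tstq)$.
\end{proposition}

\begin{proof}
The right cell of $ts$ is $\{tq,t,ts,tst,tstq\}$, and the only other element below it in the right order is $e$. These six elements index a Serre subcategory which is stable under projective functors. Consider the graph
\[
tq\;\text{---}\;t\;\text{---}\;ts\;\text{---}\;tst\;\text{---}\;tstq
\]
with one more edge, between $t$ and $e$. Each $w$ in the cell has a unique right descent $p$, its last letter. The module $\theta_pL(w)$ has simple top and simple socle $L(w)$, and a semisimple middle given by the $\mu$-function, see \cite[Proposition~46(a)]{CMZ}. By \cite[(2.3.e)]{KL}, this middle is the sum of the simple modules indexed by the neighbours of $w$ in the graph. So $C_pL(w)$ has simple top $L(w)$, and its radical is that sum.

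In particular, we have an exact sequence
\[
0\to L(t)\oplus L(tst)\to C_sL(ts)\to L(ts)\to0.
\]
Since $\theta_tL(ts)=0$, the snake lemma for $\mathrm{Id}\to\theta_t$ gives an exact sequence
\[
L(ts)\to C_tL(t)\oplus C_tL(tst)\to C_tC_sL(ts)\to0.
\]
The right exact functor $C_q$ annihilates $L(ts)$. Therefore
\[
C_{stq}L(ts)\cong C_qC_tL(t)\oplus C_qC_tL(tst).
\]

As $C_q$ also annihilates $L(e)$, the first summand is $C_qM$, where $M$ is the uniserial quotient of $C_tL(t)$ with top $L(t)$ and socle $L(tq)$. The adjunction morphism $M\to\theta_qM\cong\theta_qL(tq)$ is injective, because $\theta_q$ does not annihilate the socle of $M$. Its target has composition factors $L(tq),L(t),L(tq)$. Hence $C_qM\cong L(tq)$. In the same way, the second summand is $L(tstq)$.
\end{proof}

\section{Socle multiplicities as numbers of summands}\label{s4}

\subsection{The construction}\label{s4.1}

Fix a word $\kappa$ of content $\bn=(n_1,\dots,n_r)$, with all $n_c>0$. Put
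\[
\gamma_c=c\,(c-1)\cdots2\,1,\qquad \sigma=\gamma_1\gamma_2\cdots\gamma_r,\qquad \lambda=\kappa^\circ\sigma.
\]
The word $\lambda$ has length $N=n+r(r+1)/2$. We call the $r$ intervals of positions occupied by the factors $\gamma_c$ its \emph{columns}. Define three elements of $S_N$:
\begin{itemize}
\item $v\in S_n\subset S_N$ is the shortest permutation with $\kappa^\circ v=\kappa$;
\item $w$ reverses each column and fixes the first $n$ positions;
\item $u$ is the shortest permutation with $\lambda u=\lambda^\circ$.
\end{itemize}
The words $\kappa^\circ$ and $\gamma_c$ are already weakly decreasing, so $u$ preserves the relative order of the letters in each of them. Hence $u$ is the shortest element of $(S_n\times S_1\times\dots\times S_r)u$, and
\begin{equation}\label{lengths}
\ell(vwu)=\ell(v)+\ell(w)+\ell(u).
\end{equation}
We will prove Theorem~\ref{realize} with
\begin{equation}\label{xyz}
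x=vwu,\qquad y=w_\lambda,\qquad z=w_{\lambda^\circ}.
\end{equation}

The role of $w$ is to replace the simple module by a parabolic Verma module.

\begin{lemma}\label{pin}
We have $C_wL(\lambda)\cong C_w\Delta(\lambda)$.
\end{lemma}

\begin{proof}
It is enough to show that $C_w$ annihilates every composition factor $L(\mu)$ of $\Delta(\lambda)$ with $\mu\neq\lambda$. Each simple reflection inside a column is the first letter of some reduced expression of $w$. So, by (W3), $C_wL(\mu)\neq0$ forces $\mu$ to be strictly decreasing on each column. The letters of $\mu$ in the $c$-th column then have sum at least $1+\dots+c$, with equality only if they form $\gamma_c$.

By (W4), the sum of the last $N-n$ letters of $\mu$ is at most the corresponding sum for $\lambda$. Hence $\mu=\kappa'\sigma$, where $\kappa'$ has content $\bn$. Now $\mu\succeq\kappa^\circ\sigma$ gives $\kappa'=\kappa^\circ$.
\end{proof}

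\subsection{Moving one letter}\label{s4.2}

We now show that the letters of the columns can be moved as if $C_w$ had not been applied. We begin with a fact about ordinary Verma modules.

\begin{lemma}\label{quotient}
In $\cO_0$ for $\mathfrak{gl}_c$, let $Y$ be the set of permutations with first letter $c$. Let $\delta=c\,1\,2\cdots(c-1)$ be its minimal element. Then $\nabla(e)_Y\cong\nabla(\delta)$.
\end{lemma}

\begin{proof}
Dually, we must show that the largest submodule $S$ of $\Delta(e)$ with composition factors in $Y$ is $\Delta(\delta)$. Certainly $\Delta(\delta)\subset S$.

By Lemma~\ref{levi}, the Serre subcategory given by $Y$ is equivalent to $\cO_0$ for $\mathfrak{gl}_{c-1}$, with $\Delta(\delta)$ as the dominant Verma module. So $\Delta(\delta)$ embeds in the injective hull $Q$ of $L(w_0)$ in this subcategory, and $Q/\Delta(\delta)$ has a Verma flag. The embedding extends to $S$, and the extension is injective since $S$ has socle $L(w_0)$.

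Thus $S/\Delta(\delta)$ is a submodule of a module with a Verma flag. If it were non-zero, it would contain $L(w_0)$. This is impossible, as $[\Delta(e):L(w_0)]=1$.
\end{proof}

More generally, by a \emph{word with columns} we mean a word $\mu$ with a family of disjoint intervals of positions, on each of which $\mu$ reads $\gamma_c$ for some $c$. Let $\omega(\mu)$ be the permutation which reverses each of these intervals.

Suppose that a column reading $\gamma_c$, with $c\geq2$, starts at position $p$ and is immediately preceded by a column reading $\gamma_{c-1}$. A \emph{move} is a cycle $g=s_{p-1}s_{p-2}\cdots s_j$ which carries the letter $c$ from position $p$ to the left, without leaving it in the interior of a column. In particular, the letter passes the whole preceding column. The word $\mu g$ is again a word with columns: the column $\gamma_c$ has become $\gamma_{c-1}$, and the others keep their letters.

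\begin{lemma}\label{move}
For a move $g$, we have $C_gC_{\omega(\mu)}\Delta(\mu)\cong C_{\omega(\mu g)}C_g\Delta(\mu)$.
\end{lemma}

\begin{proof}
Write $\omega(\mu)=\omega_1\omega_2$, where $\omega_1$ reverses the column starting at $p$ and $\omega_2$ reverses the other ones. Write $\omega(\mu g)=\omega_1'\omega_2'$ in the same way. Then $\omega_2g=g\omega_2'$, and lengths add on both sides. Also, $\omega_1'$ and $g$ permute disjoint sets of positions. By \eqref{braid}, it therefore suffices to prove that
\begin{equation}\label{onecolumn}
C_gC_{\omega_1}\Delta(\mu)\cong C_gC_{\omega_1'}\Delta(\mu).
\end{equation}

Write $\mu=\alpha\gamma_c\beta$, where $\alpha$ has length $p-1$ and thus ends with $\gamma_{c-1}$. Consider the right exact functor $F=C_gI_{\alpha,\beta}$ on $\cO_0$ for $\mathfrak{gl}_c$. By Lemma~\ref{context} and \eqref{dualverma}, the two sides of \eqref{onecolumn} are $F\nabla(e)$ and $F\nabla(\delta)$, with $\delta$ as in Lemma~\ref{quotient}.

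Let $\pi\in S_c$ have first letter $i<c$. To compute $F\Delta(\pi)=C_g\Delta(\alpha\pi\beta)$, we move that letter to the left using (W1). It passes the last letters $1,\dots,i-1$ of $\alpha$ and then meets another letter $i$. Hence $F\Delta(\pi)=0$. Now \eqref{onecolumn} follows from Lemmas~\ref{trace} and~\ref{quotient}.
\end{proof}

\subsection{Sorting}\label{s4.3}

We return to the notation of Subsection~\ref{s4.1}.

\begin{lemma}\label{sort}
For a word $\kappa'$ of content $\bn$, we have
\[
C_uC_w\Delta(\kappa'\sigma)\cong
\begin{cases}
L(\lambda^\circ),&\kappa'=\kappa^\circ;\\
0,&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We sort $\lambda$ by moves, in rounds indexed by $k=r,r-1,\dots,2$. At the start of round $k$ the word is $\eta\gamma_1\cdots\gamma_k$, where $\eta$ is weakly decreasing and the $\gamma_c$ are the columns. For $c=k,k-1,\dots,2$ in turn, we carry the first letter of the column $\gamma_c$ to the left until its left neighbour is at least $c$. At that moment this column is preceded by $\gamma_1\cdots\gamma_{c-1}$, so this is a move.

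The round ends with a word $\eta'\gamma_1\gamma_1\gamma_2\cdots\gamma_{k-1}$, with $\eta'$ weakly decreasing. We absorb the first $\gamma_1$ into $\eta'$, which does not affect $\omega$, and start the next round. The last round ends with $\lambda^\circ$, and all remaining columns have length one.

Every elementary step exchanges a letter with a strictly larger one on its right. So these steps form a reduced expression of $u$. By Lemma~\ref{move} and (W1), each move $g$ turns $C_{\omega(\mu)}\Delta(\mu)$ into $C_{\omega(\mu g)}\Delta(\mu g)$. Hence $C_uC_w\Delta(\lambda)\cong\Delta(\lambda^\circ)=L(\lambda^\circ)$.

Now let $\kappa'\neq\kappa^\circ$, and apply the moves of the first round to $\kappa'\sigma$. Put $m_c=n_1+\dots+n_{c-1}$, for $1\leq c\leq r+1$. The move for $c$ carries a letter $c$ past $\gamma_1\cdots\gamma_{c-1}$ and past the last $m_c$ letters of $\kappa'$. Since $\kappa'\neq\kappa^\circ$, there is a largest $c$ for which these $m_c$ letters are not all less than $c$, and $2\leq c\leq r$.

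The earlier moves pass only smaller letters, so they act as in the first case. The last $m_{c+1}$ letters of $\kappa'$ are at most $c$. Hence, in the move for $c$, the moving letter passes smaller letters until it meets another letter $c$. The result is zero by Lemma~\ref{move} and (W1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
Let $\Delta=\Delta(\kappa)$, define $x,y,z$ by \eqref{xyz}, and put $I=I_{\varnothing,\sigma}$. The functors $C_v$ and $C_w$ commute. By \eqref{lengths}, Lemma~\ref{pin}, Lemma~\ref{context} and \eqref{dualverma}, we have
\[
C_xL(y)\cong C_uC_vC_w\Delta(\kappa^\circ\sigma)\cong C_uC_wIC_vL(\kappa^\circ)\cong G\nabla(\kappa),
\]
where $G=C_uC_wI$. By Lemma~\ref{sort}, the right exact functor $G$ sends $L(\kappa^\circ)$ to $L(z)$ and annihilates all other parabolic Verma modules in $\cO^{\bn}$.

Apply Lemma~\ref{trace} with $Y=\{\kappa^\circ\}$. Simple modules in $\cO$ have no self-extensions, so $\nabla(\kappa)_Y\cong L(\kappa^\circ)^{\oplus h(\kappa)}$. Therefore $C_xL(y)\cong L(z)^{\oplus h(\kappa)}$.
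\end{proof}

\section{Socles of parabolic Verma modules and matchings}\label{s5}

The aim of this section is the following statement.

\begin{theorem}\label{matchings}
Let $k\geq1$, and let $0\leq a_c<b_c\leq k$ be integers, for $c=1,\dots,k$. There is a word $\kappa$ for which $h(\kappa)$ equals
\[
m:=\#\{\pi\in S_k\;:\;a_c<\pi(c)\leq b_c\text{ for all }c\}.
\]
\end{theorem}

We first compute in a singular block and then return to $\cO_0$.

\subsection{Two rules}\label{s5.1}

An \emph{array} is a sequence $\ba=(A_1|\cdots|A_r)$ of \emph{blocks}. Each block is either a \emph{single} integer or a \emph{pair} of integers $b,a$ with $b>a$. Let $M(\ba)$ be the parabolic Verma module for $\mathfrak{gl}_n$, with Levi factor given by the block sizes, whose highest weight plus $\rho$ is $\ba$. Here $n$ is the number of entries, and $\rho$ is normalized to be integral.

Let $\mathfrak{u}^-$ be the opposite nilradical. The module $M(\ba)$ is free over the Noetherian domain $U(\mathfrak{u}^-)$, and its rank is the product of the numbers $b-a$ over all pairs. We call $\ba$ \emph{scalar} if this rank is one. In that case $M(\ba)$ has a simple socle, which has rank one.

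For finite direct sums $M$ and $M'$ of such modules with the same block sizes, write $M\sim M'$ if they have isomorphic $\mathfrak{gl}_n$-submodules of full rank. Submodules of full rank are essential, have torsion quotient, and are closed under finite intersections. So $\sim$ is an equivalence relation, and equivalent modules have isomorphic socles.

Parabolic induction is exact and transitive, and it takes torsion modules to torsion modules. Consequently, the following rules may be applied to any string of consecutive blocks inside a longer array.

\begin{lemma}\label{rules}
\begin{enumerate}[$($a$)$]
\item If $\ba$ is scalar and $\ba'$ is obtained from it by exchanging two blocks of the same size, then $M(\ba)\sim M(\ba')$.
\item For $a<j<b$, we have
\[
M(j|b,a|j)\sim M(a|b,j|j)\oplus M(j|j,a|b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Matumoto's elementary homomorphisms, see \cite[Proposition~2.3.1]{Ma}, give the following. If two blocks of a scalar array $\ba$ have the same size, and the earlier one has the larger entries, then exchanging them gives a submodule of $M(\ba)$. Both modules have rank one, so (a) follows.

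For (b), consider the parabolic BGG resolutions \cite{Le} of the finite dimensional $\mathfrak{gl}_3$-module with shifted highest weight $(b,j,a)$. Their leftmost maps are embeddings
\[
M(a|b,j)\subset M(j|b,a)\qquad\text{and}\qquad M(j,a|b)\subset M(b,a|j).
\]
By induction to $\mathfrak{gl}_4$, both $M(a|b,j|j)$ and $M(j|j,a|b)$ embed in $M(j|b,a|j)$.

Among arrays with these entries and block sizes, $(a|b,j|j)$ is the only one which starts with $a$, and $(j|j,a|b)$ is the only one which ends with $b$. So both weights are minimal, and the two submodules are simple and non-isomorphic. Their sum is therefore direct. It has rank $(b-j)+(j-a)=b-a$, which is full.
\end{proof}

\subsection{A family of arrays}\label{s5.2}

Fix the data of Theorem~\ref{matchings}. For $0\leq i\leq k$, let $d_i$ be the number of $c$ with $i\in\{a_c,b_c\}$. Put
\[
\ba=(X_0\,|\,b_1,a_1\,|\,X_1\,|\,b_2,a_2\,|\cdots|\,b_k,a_k\,|\,X_k),
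\]
where the $X_i$ are the following strings of singles. Each $X_i$ contains $1,\dots,k-1$ once. For $0<i<k$, it contains $d_i$ additional singles. Of the $2k-d_0-d_k$ additional singles in total, $k-d_0$ are equal to $0$ and $k-d_k$ are equal to $k$. They are distributed arbitrarily.

Let $\ba^\circ$ be obtained from $\ba$ by replacing every entry of $X_i$ with $i$, and the $c$-th pair with $c,c-1$. The arrays $\ba$ and $\ba^\circ$ have the same entries. Indeed, in both of them $0$ and $k$ occur $k$ times, and each other $i$ occurs $k+1+d_i$ times.

For $i=k,k-1,\dots,0$, write down in increasing order the indices of the blocks of $\ba$ which contain $i$. This produces a word $\kappa$, divided into $k+1$ segments. Let $W'\subset S_n$ be the group of permutations of positions within the segments. Let $\on$ and $\out$ be the translations onto and out of the corresponding intersection of walls. Then $\on\Delta(\kappa)\cong M(\ba)$.

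The same procedure for $\ba^\circ$, with decreasing order inside the segments, produces $\kappa^\circ$. Hence
\[
\overline{L}:=M(\ba^\circ)\cong\on L(\kappa^\circ),
\]
and this module is simple.

\begin{proposition}\label{singular}
The module $\overline{L}$ occurs exactly $m$ times in the socle of $M(\ba)$, and does not occur in the quotient by the socle.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{expansion}
M(\ba)\sim\bigoplus_{\bt}M(\ba_{\bt}).
\end{equation}
Here $\bt=(t_1,\dots,t_k)$ runs over all sequences with $a_c<t_c\leq b_c$. The array $\ba_{\bt}$ is scalar, has the same entries and block sizes as $\ba$, and has $t_c,t_c-1$ as its $c$-th pair.

We treat the pairs from left to right. Suppose we have reached an array with the following properties:
\begin{itemize}
\item the part to the left of the $c$-th pair is scalar, and contains each of $1,\dots,k-1$ as a single;
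\item the $c$-th pair and everything to its right is as in $\ba$.
\end{itemize}
Let $b,a$ be the $c$-th pair. If $b-a\geq2$, put $j=a+1$. Apply Lemma~\ref{rules}(a) to the left part and to $X_c$, so that both neighbours of the pair become singles equal to $j$. Lemma~\ref{rules}(b) then replaces the array by two arrays. In one of them the pair is $a+1,a$. In the other it is $b,a+1$, and we repeat the step with $j=a+2$, and so on.

We end with exactly one array for each value of $t_c$. In obtaining it, each $j$ was used at most once, and only one of the two singles equal to $j$ was changed. So the two properties hold for $c+1$. This proves \eqref{expansion}.

The socle of the right hand side of \eqref{expansion} has full rank. Hence the socle of $M(\ba)$ is the sum of the simple socles of the $M(\ba_{\bt})$, and the quotient by it is torsion. That quotient cannot have the torsion-free module $\overline{L}$ as a composition factor. It remains to show that $\overline{L}$ embeds in $M(\ba_{\bt})$ if and only if $\bt$ is a permutation of $1,\dots,k$.

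If $\bt$ is a permutation, then $\ba_{\bt}$ is obtained from $\ba^\circ$ by permuting blocks of equal size, and Lemma~\ref{rules}(a) applies.

Conversely, suppose that $\overline{L}\subset M(\ba_{\bt})$, and fix $1\leq j\leq k$. Let $F$ be the exact translation functor which raises one entry from $j-1$ to $j$. For any array $\mathbf{b}$, we have $F^pM(\mathbf{b})\neq0$ if and only if at least $p$ blocks of $\mathbf{b}$ contain $j-1$ but not $j$. Let $f$ be the number of entries of $\ba$ equal to $j-1$. The number of such blocks is $f-1$ for $\ba^\circ$, and $f-\#\{c:t_c=j\}$ for $\ba_{\bt}$. From $0\neq F^{f-1}\overline{L}\subset F^{f-1}M(\ba_{\bt})$, we see that $j$ occurs at most once in $\bt$. So $\bt$ is a permutation.
\end{proof}

\subsection{Back to the principal block}\label{s5.3}

Put $L^\circ=L(\kappa^\circ)$. The module $\out\overline{L}$ is self-dual and, by adjunction, has simple socle $L^\circ$.

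\begin{lemma}\label{centre}
A submodule of $\out\overline{L}$ on which the centre of $U(\mathfrak{gl}_n)$ acts by scalars has $L^\circ$ as a composition factor at most once.
\end{lemma}

\begin{proof}
By duality, we may consider a quotient $Q$ instead of a submodule. Let $w'$ be the longest element of $W'$. Write $w_{\kappa^\circ}=dw'$, where $d$ is the shortest element of its coset modulo $W'$. Then $\out\overline{L}\cong\theta_{w'}L^\circ$ is a quotient of
\[
P:=\theta_{w'}\Delta(dw')\cong\theta_{w'}\Delta(d)\cong T_dP(w').
\]
By \cite[Lemma~39]{CMZ}, $P$ is the projective cover of $L^\circ$ in the Serre subcategory generated by the $L(g)$ with $g\succeq d$.

The functor $T_d$ induces an isomorphism $\End(P(w'))\cong\End(P)$, see \cite[Subsection~2.5]{CMZ}, and this isomorphism respects the action of the centre. The Soergel module of $P(w')$ is the cyclic module $\mathtt{C}\otimes_{\mathtt{C}^{W'}}\mathbb{C}$ over the coinvariant algebra $\mathtt{C}$. So the centre surjects onto $\End(P(w'))$, by Soergel's structure theorem \cite{So}.

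It follows that $\Hom(P,Q)$ is a cyclic module over the centre. As the centre acts on $Q$ by scalars, we get $[Q:L^\circ]=\dim\Hom(P,Q)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matchings}]
By Proposition~\ref{singular}, we have
\[
[\Delta(\kappa):L^\circ]=[M(\ba):\overline{L}]=m.
\]
Thus $h(\kappa)\leq m$. Let $S\cong\overline{L}^{\oplus m}$ be the $\overline{L}$-isotypic part of the socle of $M(\ba)$.

The module $\out M(\ba)$ is filtered by the $\Delta(\kappa g)$, for $g\in W'$. As $\kappa$ is the minimal one of these words, $\Delta(\kappa)$ is a submodule. Put $R=\Delta(\kappa)\cap\out S$. Then $\Delta(\kappa)/R$ embeds in $\out(M(\ba)/S)$, and
\[
[\out(M(\ba)/S):L^\circ]=|W'|\,[M(\ba)/S:\overline{L}]=0.
\]
Therefore $[R:L^\circ]=m$.

The centre acts on $R\subset\Delta(\kappa)$ by scalars. Apply Lemma~\ref{centre} to the images of the $m$ projections from $R\subset(\out\overline{L})^{\oplus m}$ to $\out\overline{L}$. In each image, $L^\circ$ can occur only as the socle. Hence all $m$ composition factors $L^\circ$ of $R$ lie in its socle, and $h(\kappa)=m$.
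\end{proof}

\section{The counterexamples}\label{s6}

\subsection{The case $N=22$}\label{s6.1}

\begin{example}\label{ex22}
{\rm Take $k=2$, $a_1=a_2=0$ and $b_1=b_2=2$, so that $m=2$. Then
\[
\ba=(1|2,0|1|2,0|1),\qquad \ba^\circ=(0|1,0|1|2,1|2),\qquad \kappa=2\,4\,1\,3\,5\,2\,4.
\]
Here $n=7$ and $r=5$, so $N=22$. In one-line notation, \eqref{xyz} gives
\begin{align*}
x&=[5,22,2,7,17,21,4,13,16,20,1,6,10,12,15,19,3,8,9,11,14,18],\\
y&=[21,17,18,13,7,8,1,2,9,3,14,10,4,19,15,11,5,22,20,16,12,6],\\
z&=[21,22,17,18,19,20,13,14,15,16,7,8,9,10,11,12,1,2,3,4,5,6].
\end{align*}
For these elements, $C_xL(y)\cong L(z)\oplus L(z)$.}
\end{example}

\subsection{Proof of Theorem~\ref{main}}\label{s6.2}

In Theorem~\ref{matchings}, take $k=m$, $(a_k,b_k)=(0,k)$, and $(a_c,b_c)=(c-1,c+1)$ for $c<k$. An admissible permutation $\pi$ satisfies $\pi(c)\in\{c,c+1\}$ for $c<k$. For each value $t=\pi(k)$ there is exactly one such permutation, given by $\pi(c)=c$ for $c<t$ and $\pi(c)=c+1$ for $t\leq c<k$. So $h(\kappa)=m$, and Theorem~\ref{realize} gives $C_xL(y)\cong L(z)^{\oplus m}$.

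For the last assertion of the theorem, apply Lemma~\ref{levi} to the Levi subalgebra $(\mathfrak{gl}_{22})^k$ of $\mathfrak{gl}_{22k}$ and to the outer tensor product of $k$ copies of Example~\ref{ex22}.

Finally, consider the subcategory of $\cO_0$ of modules with a central character. The autoequivalence of it used in the proof of \cite[Lemma~58]{CMZ} sends $C_xL(y)$ to $T_{x^{-1}}L(y^{-1})$ and $L(z)$ to $L(z^{-1})$. This gives the statement for twisting functors. \qed

\subsection{Other types and open questions}\label{s6.3}

\begin{corollary}
Conjecture~\ref{conj} fails in types $A_n$ for $n\geq21$, $B_n$ and $C_n$ for $n\geq3$, $D_n$ for $n\geq22$, and $F_4$. For each $m\geq1$, every classical simple Lie algebra of sufficiently large rank has a shuffled simple module which is the direct sum of $m$ copies of a simple module.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{levi} with Example~\ref{ex22}, Proposition~\ref{b3} and Theorem~\ref{main}.
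\end{proof}

In particular, \cite[Question~60]{CMZ}, on twistings of simple modules in arbitrary blocks, has a negative answer. We have not solved the problem of deciding when $C_xL(y)$ vanishes, which is \cite[Question~56]{CMZ}. Theorem~\ref{realize} shows that any solution must also decide which parabolic Verma modules in $\cO_0^{\mathfrak{p}}$, in type A, contain $L^\circ$.

We do not claim that $22$ is minimal, and our examples do not cover types $E_6$, $E_7$ and $E_8$.

\begin{question}
What is the smallest $N$ for which Conjecture~\ref{conj} fails for $\mathfrak{sl}_N$? Does it fail in type $E$?
\end{question}

Theorem~\ref{main} realizes every full matrix algebra as the endomorphism algebra of a shuffled simple module. This leads to our last question.

\begin{question}
Which finite dimensional algebras have the form $\End(C_xL(y))$ in type A?
\end{question}

\begin{thebibliography}{KMM}

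\bibitem[AS]{AS} H.~H.~Andersen, C.~Stroppel. Twisting functors on $\mathcal{O}$. Represent. Theory \textbf{7} (2003), 681--699.

\bibitem[CMZ]{CMZ} K.~Coulembier, V.~Mazorchuk, X.~Zhang. Indecomposable manipulations with simple modules in category $\mathcal{O}$. Math. Res. Lett. \textbf{26} (2019); arXiv:1709.00547.

\bibitem[CM]{CM} S.~Creedon, V.~Mazorchuk. Consecutive patterns, Kostant's problem and type $A_6$. arXiv:2503.07809.

\bibitem[FHS]{FHS} M.~Fang, J.~Hu, Y.~Sun. On Hecke algebras and $\mathbb{Z}$-graded twisting, shuffling and Zuckerman functors. arXiv:2409.03379.

\bibitem[GM]{GM} A.~Grigorev, E.~Mukhin. On representations of quantum affine $\mathfrak{sl}_2$. arXiv:2505.11605.

\bibitem[Hu]{Hu} J.~E.~Humphreys. Representations of semisimple Lie algebras in the BGG category $\mathcal{O}$. Graduate Studies in Mathematics \textbf{94}, AMS, 2008.

\bibitem[IS]{IS} R.~S.~Irving, B.~Shelton. Loewy series and simple projective modules in the category $\mathcal{O}_S$. Pacific J. Math. \textbf{132} (1988), 319--342.

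\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig. Representations of Coxeter groups and Hecke algebras. Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KiM]{KiM} T.~Kildetoft, V.~Mazorchuk. Parabolic projective functors in type A. Adv. Math. \textbf{301} (2016), 785--803.

\bibitem[KMM]{KMM} H.~Ko, V.~Mazorchuk, R.~Mr{\dj}en. Some homological properties of category $\mathcal{O}$, V. arXiv:2007.00342.

\bibitem[LM]{LM} M.~Lanini, P.~J.~McNamara. Singularities of Schubert varieties within a right cell. SIGMA \textbf{17} (2021), 070.

\bibitem[Le]{Le} J.~Lepowsky. A generalization of the Bernstein--Gelfand--Gelfand resolution. J. Algebra \textbf{49} (1977), 496--511.

\bibitem[Ma]{Ma} H.~Matumoto. Homomorphisms between scalar generalized Verma modules of $\mathfrak{gl}(n,\mathbb{C})$. Int. Math. Res. Not. (2016); arXiv:1404.5347.

\bibitem[So]{So} W.~Soergel. Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

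\bibitem[Wi]{Wi} G.~Williamson. Schubert calculus and torsion explosion. J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\end{thebibliography}

\end{document}
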